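# A short proof of the large deviation principle for colored random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the joint large deviation principle for the empirical pair measure and the empirical neighborhood measure of a sparse colored random graph. The proof compares the vertex neighborhoods with one fixed sequence of independent Poisson vectors and applies Sanov's theorem. The rate function stated by Doku-Amponsah and Mörters needs a correction: it must be infinite at every pair of measures that is not consistent. We give a counterexample to the original statement and prove the corrected one under the original hypotheses, and in a stronger topology.

## 1. Introduction

This paper is about random graphs whose vertices are colored at random, and in which the chance of an edge depends on the colors at its two ends. The model goes back to Penman [13]. We consider the sparse case, where a graph on $n$ vertices has of order $n$ edges.

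Two statistics describe the local structure of such a graph. The *empirical pair measure* tallies the edges by the colors of their ends. The *empirical neighborhood measure* is the joint law of the color of a uniformly chosen vertex and its numbers of neighbors of each color. The main result of Doku-Amponsah and Mörters ([8], Theorem 2.1) is a joint large deviation principle for these two measures. Our aim is a simple proof of this principle.

A function $I$ from a metric space to $[0,\infty]$ is a *good rate function* if $\{I\le\alpha\}$ is compact for all $\alpha<\infty$. Random elements $Y_n$ of the space satisfy a *large deviation principle* with this rate function if, for closed $\Gamma$ and open $G$,

$$
\limsup_{n\to\infty}\frac1n\log\mathbb P\{Y_n\in\Gamma\}\le-\inf_\Gamma I,\qquad
\liminf_{n\to\infty}\frac1n\log\mathbb P\{Y_n\in G\}\ge-\inf_G I .
$$

As printed, the theorem of [8] is false. Its rate function allows a positive proportion of the edges to sit on a vanishing proportion of the vertices at finite cost, whereas this event is superexponentially unlikely; see Example 1. We prove the theorem with the same hypotheses, space and entropy formula, and with the condition "sub-consistent" replaced by "consistent." As rate functions are unique, this correction is forced.

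The proof has three steps.

1. We replace the graph by a Poisson multigraph, which changes a negligible number of edges.
2. We compute the law of the neighborhoods in the multigraph. It is a product law, tilted by a continuous function of the empirical measure, and restricted to sequences whose half-edges can be paired.
3. The restriction may be ignored in the upper bound. In the lower bound we meet it by deleting a few half-edges, which costs little because deletion only decreases the factorials in the Poisson weights.

At no point do we condition on the color or pair measure, count types, truncate degrees, or construct simple graphs with prescribed degrees.

## 2. Statement of the results

Let $\mathcal X$ be a set of $m<\infty$ colors, let $\mu$ be a probability measure on $\mathcal X$, and let $p_n:\mathcal X\times\mathcal X\to[0,1]$ be symmetric. The vertices $v\in V=\{1,\dots,n\}$ receive independent colors $X(v)$ with law $\mu$. Given the colors, each pair $u<v$ is joined independently with probability $p_n(X(u),X(v))$. We assume throughout that

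$$
np_n(a,b)\to C(a,b)\in[0,\infty)\qquad\text{for all }a,b\in\mathcal X,
$$

with $C$ not identically zero. Both $\mu$ and $C$ may have zeros.

We write $\|\cdot\|$ for the $\ell^1$-norm, and agree that $0\log0=0$ and $0^0=1$. The relative entropy is $H(\nu\|\nu')=\sum_y\nu(y)\log(\nu(y)/\nu'(y))$ if $\nu\ll\nu'$, and $\infty$ otherwise. Put $\mathcal Y=\mathcal X\times\mathbb N_0^{\mathcal X}$. Let $\mathcal M(\mathcal Y)$ be the space of probability measures on $\mathcal Y$, and $\tilde{\mathcal M}_*(\mathcal X\times\mathcal X)$ that of finite symmetric measures on $\mathcal X\times\mathcal X$. Both carry the weak topology, which is the topology of $\|\cdot\|$. For $\nu\in\mathcal M(\mathcal Y)$, let $\nu_1$ be its color marginal and

$$
\varpi_\nu(a,b)=\sum_\ell\nu(a,\ell)\,\ell(b).
$$

A pair $(\varpi,\nu)$ is *consistent* if $\varpi_\nu=\varpi$, and *sub-consistent* if $\varpi_\nu\le\varpi$.

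The empirical measure of $z=(a_v,\ell_v)_{v\in V}\in\mathcal Y^n$ is $M_z=\frac1n\sum_v\delta_{(a_v,\ell_v)}$. The *neighborhood sequence* of a colored graph is the sequence $z$ in which $a_v$ is the color of $v$, and $\ell_v(b)$ is the number of its neighbors of color $b$. For this sequence, $M=M_z$ is the *empirical neighborhood measure*, $L^2=\varpi_M$ is the *empirical pair measure*, and the color marginal $L^1$ of $M$ is the *empirical color measure*.

Following [8], let $C\omega\otimes\omega(a,b)=C(a,b)\omega(a)\omega(b)$ and

$$
\mathfrak H_C(\varpi\|\omega)=H(\varpi\|C\omega\otimes\omega)+\|C\omega\otimes\omega\|-\|\varpi\|.
$$

This is nonnegative, since $x\log(x/y)+y-x\ge0$. Given $(\varpi,\nu)$, define $Q\in\mathcal M(\mathcal Y)$ by

$$
Q(a,\ell)=\nu_1(a)\prod_{b\in\mathcal X}e^{-\varpi(a,b)/\nu_1(a)}\frac{(\varpi(a,b)/\nu_1(a))^{\ell(b)}}{\ell(b)!},
$$

with $Q(a,\ell)=0$ if $\nu_1(a)=0$.

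**Theorem 2.1.** *The pair $(L^2,M)$ satisfies a large deviation principle in $\tilde{\mathcal M}_*(\mathcal X\times\mathcal X)\times\mathcal M(\mathcal Y)$ with good rate function*

$$
J(\varpi,\nu)=\begin{cases}H(\nu\|Q)+H(\nu_1\|\mu)+\frac12\mathfrak H_C(\varpi\|\nu_1),&\text{if }(\varpi,\nu)\text{ is consistent},\\ \infty,&\text{otherwise}.\end{cases}
$$

The rate function of [8], which we call $J^{\rm sub}$, uses the first line for all sub-consistent pairs.

**Example 1.** The lower bound with $J^{\rm sub}$ fails. Take one color and $p_n=1/n$, so that $L^2$ is the average degree and $M$ is the degree distribution. The pair $(1,\delta_0)$ is sub-consistent, and $J^{\rm sub}(1,\delta_0)=1$. Let $\varepsilon=1/100$ and consider the open neighborhood

$$
G=\{(x,\nu):x>\tfrac12,\ \nu(0)>1-\varepsilon\}
$$

of this pair. If $(L^2,M)\in G$, then some set of at most $\varepsilon n$ vertices spans at least $j=\lceil n/4\rceil$ edges. A union bound and $j!\ge(j/e)^j$ give

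$$
\mathbb P\{(L^2,M)\in G\}\le2^n\,\frac{(\varepsilon^2n^2/2)^j}{j!}\,n^{-j}\le2^n(2e\varepsilon^2)^{n/4}\le e^{-1.1n}.
$$

The lower bound with $J^{\rm sub}$ would require this probability to be at least $e^{-n-o(n)}$.

**Remark 1.** Theorem 2.1 contains everything that is true in the printed statement. It implies the printed upper bound, since $J\ge J^{\rm sub}$. It gives the printed lower bound at every pair where $J=J^{\rm sub}$. At any other pair, $J=\infty>J^{\rm sub}$, and our upper bound for a small closed neighborhood contradicts the printed lower bound.

The error enters at the end of Section 4.5 of [8], where $H(\cdot\|Q)$ is taken to be continuous. It is only lower semicontinuous. In Example 1, the measures $\nu_n=(1-\frac1n)\delta_0+\frac1n\delta_n$ have mean one and tend to $\delta_0$, but $H(\nu_n\|Q)\sim\log n$.

**Corollary 2.2.** (a) *The pair $(L^1,L^2)$ satisfies a large deviation principle with good rate function $H(\omega\|\mu)+\frac12\mathfrak H_C(\varpi\|\omega)$.*

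(b) *The degree distribution of an Erdős–Rényi graph with $np_n\to c\in(0,\infty)$ satisfies a large deviation principle in the weak topology. Its good rate function is infinite at distributions of infinite mean, and at a distribution $d$ of mean $x<\infty$ it equals*

$$
H(d\,\|\,\mathrm{Poisson}(x))+\tfrac12\bigl(x\log(x/c)-x+c\bigr).
$$

**Remark 2.** Part (a) is Theorem 2.3(b) of [8]. Part (b) corrects Corollary 2.2 of [8] in the range $x<c$. For $p_n=c/n$ it is due to Bordenave and Caputo [3], whose entropy is also $-\infty$ when the mean degree does not match the edge density. Thus the correct form of the rate is already known for one color.

The paper [3] treats neighborhoods of every depth by means of a generalized configuration model. That approach was extended to marked graphs in [5] and [1]. Ramanan and Yasodharan [14] express the resulting rates through relative entropies, and also report an extension to block models. These works address a larger problem than ours and need correspondingly more machinery.

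**Remark 3.** The proof in [8] conditions on $(L^1,L^2)$ and uses the method of types. It needs a bound on the number of partitions of an integer vector, a bound on the support of $M$, a three-stage approximation, and a construction of simple graphs. The conditioning is then removed with the Gärtner–Ellis theorem and a theorem on mixtures.

The closest earlier simplification is by Doku-Amponsah [7], who replaces the construction of graphs by a coupling with random allocations. That argument still relies on the partition bound, the support bound and the approximation lemmas of [8], and it retains sub-consistency. For one color, the coupling with allocations goes back to Boucheron, Gamboa and Léonard [4], who prove a Sanov-type theorem for occupancy measures in metrics stronger than total variation.

We now state the two results from which Theorem 2.1 is derived. Equip $\mathcal M^1=\{\nu\in\mathcal M(\mathcal Y):\|\varpi_\nu\|<\infty\}$ with the metric

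$$
\rho(\nu,\nu')=\|\nu-\nu'\|+\|\varpi_\nu-\varpi_{\nu'}\|,
$$

and let $\mathcal S$ be the closed subset on which $\varpi_\nu$ is symmetric. The map $\nu\mapsto\varpi_\nu$ is $\rho$-continuous, so the next theorem provides the extension left open in Remark 2 of [8].

**Theorem 2.3.** *The measure $M$ satisfies a large deviation principle in $(\mathcal M^1,\rho)$ with the good rate function given by $I(\nu)=J(\varpi_\nu,\nu)$ for $\nu\in\mathcal S$, and $I(\nu)=\infty$ otherwise.*

The second result concerns the *Poisson multigraph*. Given the colors, place $N_{uv}$ edges between $u$ and $v$, for $u\le v$. The $N_{uv}$ are independent Poisson variables, with mean $C(X(u),X(v))/n$ if $u<v$ and half of this if $u=v$. Let $Z\in\mathcal Y^n$ be the neighborhood sequence, where edges count with multiplicity and loops count twice.

For any $z\in\mathcal Y^n$, we regard $\ell_v(b)$ as a number of *half-edges of type $(a_v,b)$* attached to $v$. The total number of half-edges of type $(a,b)$ is $k_z(a,b)=n\varpi_{M_z}(a,b)$. We call $z$ *balanced* if the matrix $k_z$ is symmetric with even diagonal entries. The sequence $Z$ is always balanced. Note that

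$$
\text{adding or deleting one half-edge moves $M_z$ by $3/n$ in the metric $\rho$.}\tag{2.1}
$$

Put $\sigma(a,b)=\sqrt{C(a,b)}$ and $\kappa=\max\sigma$. Define a probability measure $R$ on $\mathcal Y$, with $n$-fold product $R^n$, by

$$
R(a,\ell)=\mu(a)\prod_{b\in\mathcal X}e^{-\sigma(a,b)}\frac{\sigma(a,b)^{\ell(b)}}{\ell(b)!}.
$$

For $\nu\in\mathcal M^1$, with $\omega=\nu_1$ and $\varpi=\varpi_\nu$, define

$$
F(\nu)=\sum_{a,b}\omega(a)\sigma(a,b)-\frac12\|C\omega\otimes\omega\|+\frac12\sum_{a,b}\varpi(a,b)\log\varpi(a,b)-\frac12\|\varpi\|.
$$

The function $F$ is finite and $\rho$-continuous, and it is bounded on each set $\{\|\varpi_\nu\|\le K\}$.

**Theorem 2.4.** (a) *The graph and the multigraph can be coupled so that, for every $\delta>0$,*

$$
\lim_{n\to\infty}\frac1n\log\mathbb P\{\rho(M,M_Z)>\delta\}=-\infty .
$$

(b) *For every balanced $z\in\mathcal Y^n$,*

$$
\mathbb P\{Z=z\}=R^n(z)\exp\bigl(nF(M_z)+O(\log(2+\|k_z\|))\bigr),
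$$

*where the implied constant depends only on $m$.*

**Remark 4.** The ingredients of Theorem 2.4 are classical. Poisson multigraphs appear, for example, in Norros and Reittu [12]. Pairings of half-edges form the configuration model of Bollobás [2], and the weight $1/s(N)$ below is the compensation factor of Janson, Knuth, Łuczak and Pittel [10]. Comparison with independent Poisson degrees is the idea behind Kim's Poisson cloning [11].

From large deviation theory we use only three standard facts.

* *Sanov's theorem* ([6], Theorem 6.2.10). Under $R^n$, the measure $M_z$ satisfies a large deviation principle in $\mathcal M(\mathcal Y)$ with good rate function $H(\cdot\|R)$.
* *Exponential equivalence* ([6], Theorem 4.2.13). If two sequences in a metric space are coupled as in Theorem 2.4(a), then a large deviation principle with a good rate function for one holds also for the other.
* *The contraction principle* ([6], Theorem 4.2.1). If $Y_n$ satisfies a large deviation principle with good rate function $I$ and $f$ is continuous, then $f(Y_n)$ satisfies one with good rate function $y\mapsto\inf\{I(x):f(x)=y\}$.

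Section 3 proves Theorem 2.4. Section 4 deduces Theorem 2.3 and then Theorem 2.1. The corollary is proved in Section 5.

## 3. Proof of Theorem 2.4 by coupling and pairing

### 3.1. Proof of part (a)

Give the two graphs the same colors, and condition on these colors. All estimates below are uniform in the colors. Let $B_{uv}$ indicate the edge $uv$ in the simple graph. Independently for each $u<v$, with colors $a$ and $b$, couple $B_{uv}$ and $N_{uv}$ so that

$$
\mathbb P\{B_{uv}\ne\min(N_{uv},1)\}=\bigl|p_n(a,b)-1+e^{-C(a,b)/n}\bigr|=o(1/n).
$$

Fix $t>0$. Separating the cases $N_{uv}\le1$ and $N_{uv}\ge2$ gives

$$
\mathbb E\,e^{t|N_{uv}-B_{uv}|}\le1+e^t\,o(1/n)+\sum_{j\ge2}\frac{(e^t\kappa^2/n)^j}{j!}=1+o(1/n).
$$

For loops, $\mathbb E\,e^{tN_{vv}}\le\exp(e^t\kappa^2/n)$. Hence $\Delta=\sum_{u<v}|N_{uv}-B_{uv}|+\sum_vN_{vv}$ satisfies $\mathbb E\,e^{t\Delta}\le e^{o(n)}$. By (2.1) we have $\rho(M,M_Z)\le6\Delta/n$, so Markov's inequality yields

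$$
\mathbb P\{\rho(M,M_Z)>\delta\}\le e^{-t\delta n/6+o(n)}.
$$

Since $t$ is arbitrary, the claim follows. ∎

### 3.2. Proof of part (b)

Fix a balanced $z=(a_v,\ell_v)_{v\in V}$. Write $k=k_z=n\varpi$, and let $\omega$ be the color marginal of $M_z$. Given the colors $(a_v)$, the means of the $N_{uv}$ add up to $\frac n2\|C\omega\otimes\omega\|$. Split the factor $C(a,b)/n$ of each edge into a factor $\sigma(a,b)/\sqrt n$ for each of its halves. A given multigraph $N$ with neighborhood sequence $z$ then has conditional probability

$$
\frac{e^{-\frac n2\|C\omega\otimes\omega\|}}{s(N)}\prod_{a,b}\Bigl(\frac{\sigma(a,b)}{\sqrt n}\Bigr)^{k(a,b)},\qquad\text{where }s(N)=\prod_{u\le v}N_{uv}!\prod_v2^{N_{vv}}.\tag{3.1}
$$

Label the half-edges, and pair those of type $(a,b)$ with those of type $(b,a)$. With any ordering of $\mathcal X$, the number of such pairings is

$$
\Pi=\prod_{a<b}k(a,b)!\ \prod_a\frac{k(a,a)!}{2^{k(a,a)/2}\,(k(a,a)/2)!}.
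$$

The pairings produce exactly the multigraphs with neighborhood sequence $z$. The permutations of half-edges that preserve vertex and type form a group of order $\prod_{v,b}\ell_v(b)!$. This group acts transitively on the pairings that produce a given $N$. The stabilizer of a pairing permutes parallel edges and reverses loops, so it has order $s(N)$. Therefore

$$
\sum_N\frac1{s(N)}=\frac{\Pi}{\prod_{v,b}\ell_v(b)!}.
$$

Summing (3.1) over $N$ and multiplying by $\prod_v\mu(a_v)$, we obtain the exact formula

$$
\mathbb P\{Z=z\}=R^n(z)\,\exp\Bigl(n\sum_{a,b}\omega(a)\sigma(a,b)-\frac n2\|C\omega\otimes\omega\|\Bigr)\,n^{-\|k\|/2}\,\Pi .
$$

Finally, $\log j!=j\log j-j+O(\log(2+j))$ for all $j\ge0$, which gives

$$
\log\bigl(n^{-\|k\|/2}\Pi\bigr)=\frac n2\sum_{a,b}\varpi(a,b)\log\varpi(a,b)-\frac n2\|\varpi\|+O(\log(2+\|k\|)).
$$

The last two displays prove the claim. ∎

## 4. Proof of Theorems 2.1 and 2.3 by Sanov's theorem

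### 4.1. Sanov's theorem in the stronger topology

The next lemma is a special case of known results [9, 15]. We include the usual tightness argument.

**Lemma 4.1.** *Under $R^n$, the measure $M_z$ satisfies a large deviation principle in $(\mathcal M^1,\rho)$ with good rate function $H(\cdot\|R)$.*

*Proof.* Let $\psi(a,\ell)=\frac12\sum_b\log(\ell(b)!)$ and $\mathcal K_r=\{\nu\in\mathcal M(\mathcal Y):\int\psi\,d\nu\le r\}$. The number $\lambda=\log\int e^\psi dR$ is finite, because $\sum_j\kappa^j/\sqrt{j!}<\infty$. By Markov's inequality,

$$
R^n\{M_z\notin\mathcal K_r\}\le e^{-n(r-\lambda)}.\tag{4.1}
$$

The set $\mathcal K_r$ is weakly closed by Fatou's lemma. As $\psi(a,\ell)/\|\ell\|\to\infty$ for $\|\ell\|\to\infty$, this set is tight and $\|\ell\|$ is uniformly integrable over it. Hence $\mathcal K_r$ is a $\rho$-compact subset of $\mathcal M^1$.

Let $\Gamma$ be $\rho$-closed and $G$ be $\rho$-open. Then $\mathcal K_r\cap\Gamma$ and $\mathcal K_r\setminus G$ are $\rho$-compact, hence weakly closed. Apply Sanov's upper bound to $\mathcal K_r\cap\Gamma$, and Sanov's lower bound to the weakly open set $G\cup\mathcal K_r^{\,c}$. Letting $r\to\infty$ and using (4.1) gives the required bounds for $\Gamma$ and $G$.

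Sanov's lower bound for $\mathcal K_r^{\,c}$, together with (4.1), shows that $H(\cdot\|R)\ge r-\lambda$ outside $\mathcal K_r$. So each level set of $H(\cdot\|R)$ is a closed subset of some $\mathcal K_r$, and is therefore $\rho$-compact. ∎

### 4.2. Identification of the rate function

**Lemma 4.2.** *We have $I(\nu)=H(\nu\|R)-F(\nu)$ for all $\nu\in\mathcal S$, and $I$ is a good rate function on $(\mathcal M^1,\rho)$.*

*Proof.* Write $\omega=\nu_1$ and $\varpi=\varpi_\nu$. If $\nu\not\ll R$, then $\omega(a)>0=\mu(a)$ for some $a$, or $\varpi(a,b)>0=C(a,b)$ for some $a,b$. In either case both sides are infinite.

Suppose that $\nu\ll R$. Consistency implies $\nu\ll Q$, and on the support of $\nu$ we have

$$
\log\frac{Q(a,\ell)}{R(a,\ell)}=\log\frac{\omega(a)}{\mu(a)}+\sum_b\Bigl[\sigma(a,b)-\frac{\varpi(a,b)}{\omega(a)}+\ell(b)\log\frac{\varpi(a,b)}{\sigma(a,b)\omega(a)}\Bigr],
$$

where the last term is zero if $\ell(b)=0$. This function is affine in $\ell$, hence $\nu$-integrable, and

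$$
H(\nu\|R)=H(\nu\|Q)+H(\omega\|\mu)+\sum_{a,b}\omega(a)\sigma(a,b)-\|\varpi\|+\sum_{a,b}\varpi(a,b)\log\frac{\varpi(a,b)}{\sigma(a,b)\omega(a)}.
$$

Since $\varpi$ is symmetric, averaging the terms $(a,b)$ and $(b,a)$ turns the last sum into

$$
\frac12H(\varpi\|C\omega\otimes\omega)+\frac12\sum_{a,b}\varpi(a,b)\log\varpi(a,b).
$$

Subtracting $F(\nu)$ now gives the identity.

The identity shows that $\{I\le\alpha\}$ is closed. On this set,

$$
2\alpha\ge\mathfrak H_C(\varpi\|\omega)\ge\sum_{a,b}\varpi(a,b)\bigl(\log(\varpi(a,b)/\kappa^2)-1\bigr),
$$

so $\|\varpi\|$ is bounded. Then $F$, and with it $H(\cdot\|R)=I+F$, is bounded on this set. Compactness follows from Lemma 4.1. ∎

### 4.3. Proof of the upper bound for the multigraph

Given the colors, the number of edges $\frac n2\|\varpi_{M_Z}\|$ is Poisson with mean at most $n\kappa^2/2$. By the exponential Markov inequality,

$$
\mathbb P\{\|\varpi_{M_Z}\|>K\}\le e^{-n(K/2-\kappa^2)}.\tag{4.2}
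$$

Let $\Gamma$ be $\rho$-closed and $\delta>0$. The set $\Gamma\cap\mathcal S\cap\{\|\varpi_\nu\|\le K\}$ is covered by finitely many of its closed subsets $\Gamma_j$ defined by $j\delta\le F\le(j+1)\delta$, with $j\in\mathbb Z$. By Theorem 2.4(b) and Lemmas 4.1 and 4.2,

$$
\limsup_{n\to\infty}\frac1n\log\mathbb P\{M_Z\in\Gamma_j\}\le(j+1)\delta-\inf_{\Gamma_j}H(\cdot\|R)\le\delta-\inf_\Gamma I .
$$

Since $M_Z\in\mathcal S$ always, this and (4.2) yield

$$
\limsup_{n\to\infty}\frac1n\log\mathbb P\{M_Z\in\Gamma\}\le\max\Bigl\{\delta-\inf_\Gamma I,\ \kappa^2-\frac K2\Bigr\}.
$$

Now let $\delta\downarrow0$ and $K\to\infty$. ∎

### 4.4. Proof of the lower bound for the multigraph

Let $G$ be $\rho$-open and let $\nu\in G$ satisfy $I(\nu)<\infty$, so that $\varpi_\nu$ is symmetric. Write $U_\varepsilon$ for the open $\rho$-ball of radius $\varepsilon$ around $\nu$. Take $\varepsilon\in(0,1)$ with $U_{7\varepsilon}\subset G$, let $n\ge m^2/\varepsilon$, and put

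$$
A=\{z\in\mathcal Y^n:M_z\in U_\varepsilon\}.
$$

For $z\in A$, delete half-edges of each type $(a,b)$, by any fixed rule, until their number is the largest even integer not exceeding $\min\{k_z(a,b),k_z(b,a)\}$. The resulting sequence $Tz$ is balanced. As $\varpi_\nu$ is symmetric, the number of deletions is at most

$$
\sum_{a<b}|k_z(a,b)-k_z(b,a)|+m^2\le\|k_z-n\varpi_\nu\|+m^2\le2\varepsilon n .
$$

By (2.1), it follows that $M_{Tz}\in U_{7\varepsilon}$.

We next show that $T$ loses little $R^n$-mass. Each preimage $z$ of a given $z'\in T(A)$ arises by adding to $z'$ an array $h\in\mathbb N_0^{V\times\mathcal X}$ of half-edges, with $\|h\|\le2\varepsilon n$. The inequalities $(i+j)!\ge i!\,j!$ and $\varepsilon^{\|h\|-2\varepsilon n}\ge1$ give

$$
R^n(z)\le R^n(z')\prod_{v,b}\frac{\kappa^{h(v,b)}}{h(v,b)!}\le R^n(z')\,\varepsilon^{-2\varepsilon n}\prod_{v,b}\frac{(\varepsilon\kappa)^{h(v,b)}}{h(v,b)!}.
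$$

Summing over all arrays $h$, and then over $z'$, we get

$$
R^n(A)\le\varepsilon^{-2\varepsilon n}\,e^{\varepsilon\kappa mn}\,R^n(T(A)).\tag{4.3}
$$

On $T(A)$ we have $\|k_z\|=O(n)$, so Theorem 2.4(b) gives

$$
\mathbb P\{M_Z\in G\}\ge\mathbb P\{Z\in T(A)\}\ge R^n(T(A))\exp\Bigl(n\inf_{U_{7\varepsilon}}F-O(\log n)\Bigr).
$$

By Lemma 4.1, $\liminf\frac1n\log R^n(A)\ge-H(\nu\|R)$. Together with (4.3), this yields

$$
\liminf_{n\to\infty}\frac1n\log\mathbb P\{M_Z\in G\}\ge-H(\nu\|R)+\inf_{U_{7\varepsilon}}F+2\varepsilon\log\varepsilon-\varepsilon\kappa m .
$$

As $\varepsilon\downarrow0$, the right-hand side tends to $F(\nu)-H(\nu\|R)=-I(\nu)$. ∎

### 4.5. Return to the simple graph

We have shown that $M_Z$ satisfies a large deviation principle in $(\mathcal M^1,\rho)$ with good rate function $I$. By Theorem 2.4(a) and exponential equivalence, so does $M$. This proves Theorem 2.3.

The map

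$$
\nu\mapsto\bigl(\tfrac12(\varpi_\nu+\varpi_\nu^{\mathsf T}),\,\nu\bigr)
$$

is a continuous injection of $(\mathcal M^1,\rho)$ into $\tilde{\mathcal M}_*(\mathcal X\times\mathcal X)\times\mathcal M(\mathcal Y)$. It sends $M$ to $(L^2,M)$, and $\mathcal S$ onto the set of consistent pairs. The contraction principle therefore gives Theorem 2.1. ∎

## 5. Proof of Corollary 2.2

For (a), contract Theorem 2.1 along $(\varpi,\nu)\mapsto(\nu_1,\varpi)$. The resulting rate at $(\omega,\varpi)$ is at least $H(\omega\|\mu)+\frac12\mathfrak H_C(\varpi\|\omega)$. If this quantity is finite, then $\varpi(a,\cdot)=0$ whenever $\omega(a)=0$. The measure $Q$ built from $\omega$ and $\varpi$ then has color marginal $\omega$ and satisfies $\varpi_Q=\varpi$, so $\nu=Q$ attains the bound.

For (b), take one color and contract along $(\varpi,\nu)\mapsto\nu$. A distribution of finite mean $x$ is consistent only with $\varpi=x$, and a distribution of infinite mean is consistent with no $\varpi$. Substituting in $J$ gives the stated rate. ∎
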